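\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\bf Nonsingular black holes of Hayward type have no causal source made of scalar and gauge fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Spherically symmetric black holes with $g_{tt}g_{rr}=-1$ are considered in Einstein gravity minimally coupled to any number of scalar and gauge fields. The Lagrangian is an arbitrary function of the scalars, their first covariant derivatives and the field strengths, and no symmetry is imposed on the fields. We prove that a source free of ghosts and gradient instabilities carries a wave with squared speed at least $|dp/d\rho|$, where the density $\rho$ and the tangential pressure $p$ are fixed by the metric. This leads to a necessary and sufficient condition for the existence of a stable causal source. Every nonsingular black hole of this form violates it, as does its rotating G\"urses--G\"ursey counterpart. The bound is sharp. The least maximal speed of a stable source is exactly $\sqrt{5/2}$ for the Hayward metric and $\sqrt3$ for the magnetic black hole of rational nonlinear electrodynamics, and explicit Lagrangians attain these values. If a regular weak-field limit is also required, no stable source exists at any speed.
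\end{abstract}

\section{Introduction}

The best known nonsingular black holes (BHs), those of Bardeen \cite{Bardeen} and Hayward \cite{Hayward}, are described by one metric function with a de Sitter core. In General Relativity (GR) they need a matter source, for which nonlinear electrodynamics (NED) is usually chosen \cite{ABG,Bronnikov,Fan}. Kruglov \cite{Kruglov} called the NED source of the Hayward BH questionable, mainly because it has no Maxwell limit. He proposed the magnetic BH of rational NED (RNED) as an alternative with a causal and unitary source.

Later work has ruled out NED. De Felice and Tsujikawa \cite{DT1} found an angular gradient instability near the regular center for Lagrangians with one field invariant, and Capuano and Longo \cite{CL} extended this to two invariants and dyons. Russo and Townsend \cite{RT} proved that causal NED with a weak-field expansion has no regular charged BHs. Obstructions are also known for some models with one additional scalar \cite{DT2}, for static scalars in Horndeski theories \cite{DT3}, and for curvature-dependent Maxwell couplings \cite{Zhou}. Each of these results concerns a particular type of source, so the same metric might still have a healthy source of another type. Indeed, Bahamonde \cite{Bahamonde} obtained regular BHs from a hedgehog of scalar fields. Their stability was listed as an open problem in \cite{DT3}, and their odd-parity sector was studied in \cite{Nashed}. Firouzjahi \cite{Firouzjahi} treated the source as an anisotropic fluid and found a negative squared sound speed in the core. This is not decisive for fields, because shear rigidity can stabilize a medium with $dp/d\rho<0$ \cite{ENW}.

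Here we fix the metric and consider all first-order Lagrangians of scalar and gauge fields at once. We use the idea of Dubovsky, Gr\'egoire, Nicolis and Rattazzi \cite{DGNR} (see also \cite{BHM}) that Lorentz invariance ties the energy-momentum tensor to the quadratic action of perturbations. They applied it to violations of the null energy condition. We show that \emph{saturation} of this condition in the radial directions fixes the radial dependence of every field, and from this we obtain a sharp bound on the wave speed.

Section 2 specifies the metrics, the sources and the meaning of stability. The speed bound is derived in Sect. 3. In Sect. 4 we construct sources that attain it and find all static metrics of our form that have a causal source. Section 5 treats the regular center, the weak-field limit, rotation, and the Hayward and RNED models. We conclude in Sect. 6. The speed of light is 1 and the signature is $(-+++)$.

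\section{The BH metrics and their sources}

The static metrics to be studied are
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\, d\phi^2),\qquad f=1-\frac{2Gm(r)}{r},
\label{metric}
\end{equation}
with $m$ smooth on an open interval $I\subset(0,\infty)$, which may contain horizons. They are the case $a=0$ of the G\"urses--G\"ursey metrics \cite{GG}, which include the rotating Hayward and Bardeen BHs \cite{BM}. In ingoing coordinates,
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\eta^2+2\eta\,dr+\Sigma\, d\vartheta^2+\frac{\sin^2\vartheta}{\Sigma}\left[(r^2+a^2)d\phi-a\,du\right]^2,
\label{GG}
\end{equation}
where $\eta=du-a\sin^2\vartheta\,d\phi$, $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta=r^2+a^2-2Gmr$. The unit vectors
\begin{equation}
e_1=\frac{\partial_\vartheta}{\sqrt\Sigma},\qquad e_2=\frac{\zeta}{\sqrt\Sigma\sin\vartheta},\qquad \zeta=\partial_\phi+a\sin^2\vartheta\,\partial_u,
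\label{frame}
\end{equation}
span the \emph{angular plane}. Its orthogonal complement, the \emph{radial plane}, is spanned by $\partial_r$ and $(r^2+a^2)\partial_u+a\partial_\phi$. An orthonormal basis $e_0,e_3$ of the radial plane will be called a radial observer.

For every radial observer the Einstein equations require \cite{GG,Maeda}
\begin{equation}
T_{\mu\nu}=\mathrm{diag}(\rho,p,p,-\rho),\qquad \rho=\frac{r^2m'}{4\pi\Sigma^2},\qquad p=\rho-\frac{rm''+2m'}{8\pi\Sigma}.
\label{T}
\end{equation}
By a \emph{radial line} we mean a curve of constant $u,\vartheta,\phi$ with $a\cos\vartheta=0$. For a rotating BH it therefore lies in the equatorial plane. On a radial line $\rho$ and $p$ are the same functions of $r$ as for $a=0$. There we put
\begin{equation}
w=\rho+p=-\frac{r\rho'}{2},\qquad \chi=\frac{p'}{\rho'}=-\frac32-\frac{r\rho''}{2\rho'}=-1-\frac{rw'}{2w},
\label{chi}
\end{equation}
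the function $\chi$ being defined where $\rho'\neq0$. In NED with one invariant, $\chi$ is a squared angular wave speed \cite{DT1}. For a general source it is not.

\subsection{The matter fields}

We take the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac{R}{16\pi G}+{\cal L}(\Phi,{\cal D}_\mu\Phi,F_{\mu\nu})\right).
\label{action}
\end{equation}
Here $F$ stands for finitely many Abelian or non-Abelian field strengths, $\Phi$ for finitely many neutral or charged scalars with any target space, and ${\cal D}$ is the gauge covariant derivative. The function ${\cal L}$ is gauge invariant, invariant under proper orthochronous Lorentz transformations, and smooth near the field values of the solution. It may violate parity. Thus NED, dilatons, axions, sigma and Skyrme models, elastic solids, and massive vectors in Higgs or Stueckelberg form are all included, with arbitrary mutual couplings. A \emph{source} of the metric is such a Lagrangian together with a smooth solution of its field equations that obeys Eq. (\ref{T}). The fields may depend on all four coordinates.

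We use Hamiltonian variables in an orthonormal frame, as is customary in NED \cite{BB}. Sums over field species are implied. Write ${\cal D}_\mu\Phi=(\dot\Phi,{\bf s})$ and $F=({\bf E},{\bf B})$, and set
\[
\pi=\frac{\partial{\cal L}}{\partial\dot\Phi},\qquad {\bf D}=\frac{\partial{\cal L}}{\partial{\bf E}},\qquad {\cal H}=\pi\dot\Phi+{\bf D}\cdot{\bf E}-{\cal L}.
\]
If the kinetic matrix $\partial(\pi,{\bf D})/\partial(\dot\Phi,{\bf E})$ is invertible, then ${\cal H}$ is locally a function of $\Phi$ and $U=(\pi,{\bf s},{\bf D},{\bf B})$. Its gradient and Hessian at fixed $\Phi$ are
\begin{equation}
V=\frac{\partial{\cal H}}{\partial U}=(\dot\Phi,\boldsymbol{\sigma},{\bf E},{\bf H}),\qquad W=\frac{\partial^2{\cal H}}{\partial U^2},
\end{equation}
where $\boldsymbol{\sigma}=-\partial{\cal L}/\partial{\bf s}$ and ${\bf H}=-\partial{\cal L}/\partial{\bf B}$. We abbreviate $W[Y]=Y\cdot WY$.

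For a unit vector ${\bf n}$ define the symmetric matrix $J_n=n^iJ_i$ by
\begin{equation}
J_nU=(-{\bf n}\cdot{\bf s},\ -{\bf n}\pi,\ {\bf B}\times{\bf n},\ {\bf n}\times{\bf D}).
\label{J}
\end{equation}
For two unit vectors ${\bf n}$ and ${\bf t}$ this gives
\begin{equation}
J_nJ_tU=({\bf n}\cdot{\bf t})(\pi,0,{\bf D},{\bf B})+\big(0,\ {\bf n}({\bf t}\cdot{\bf s}),\ -{\bf t}({\bf n}\cdot{\bf D}),\ -{\bf t}({\bf n}\cdot{\bf B})\big).
\label{JJ}
\end{equation}
In particular, $J_n^2$ is the projector onto the range of $J_n$,
\[
\Lambda_n=\{U:\ {\bf s}\parallel{\bf n},\ {\bf D}\perp{\bf n},\ {\bf B}\perp{\bf n}\}.
\]

The energy density is $\rho={\cal H}$, the momentum density is $-\pi{\bf s}+{\bf D}\times{\bf B}$, and the energy flux is $-\dot\Phi\boldsymbol{\sigma}+{\bf E}\times{\bf H}$. The stress is
\[
T_{ij}=\sigma_is_j-D_iE_j-B_iH_j+\delta_{ij}(\pi\dot\Phi+{\bf E}\cdot{\bf D}+{\bf H}\cdot{\bf B}-{\cal H}).
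\]
Lorentz invariance of ${\cal L}$ makes $T_{\mu\nu}$ symmetric for all values of the fields. Hence, identically in $U$,
\begin{equation}
2T^{0i}=U\cdot J_iU=V\cdot J_iV,\qquad T_{ij}+\rho\,\delta_{ij}=V\cdot J_iJ_jU=V\cdot J_jJ_iU.
\label{TJ}
\end{equation}
Differentiation of the first identity with respect to $U$ gives
\begin{equation}
WJ_nV=J_nU.
\label{boost}
\end{equation}
The second implies $V\cdot\Omega U=0$ for $\Omega=J_1J_2-J_2J_1$. Its derivative in the direction $\Omega U$ is
\begin{equation}
W[\Omega U]=-V\cdot\Omega^2U.
\label{rot}
\end{equation}

\subsection{Stability and causality}

The matter equations contain no second derivatives of the metric, and the Einstein equations contain none of the matter fields. The characteristics of the matter are therefore those on a fixed metric. Up to lower-order terms, the matter equations read
\[
\partial_0U+J_i\,\partial_iV=0,\qquad \nabla\times{\bf s}=0,\qquad \nabla\cdot{\bf D}=\nabla\cdot{\bf B}=0.
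\]
A short wave in the direction ${\bf n}$ thus has its amplitude in $\Lambda_n$, and its speed is an eigenvalue of
\begin{equation}
A_n=J_nW:\ \Lambda_n\to\Lambda_n.
\end{equation}

We call the source \emph{stable} if at every point there is a radial observer for whom the kinetic matrix is invertible and the following holds. For each ${\bf n}$ there is a number $\nu\in(-1,1)$ such that
\begin{equation}
W[Y]-\nu\,Y\cdot J_nY>0\qquad\mbox{for all }\ 0\neq Y\in\Lambda_n.
\label{stab}
\end{equation}
For $\nu=0$ this says that short waves have positive energy, which is the usual absence of ghosts and gradient instabilities. For one scalar with quadratic Lagrangian $(\alpha\dot\xi^2-\gamma\xi_x^2)/2$ it means $\alpha,\gamma>0$. Following the discussion in \cite{DGNR}, we allow $\nu\neq0$, so that a medium is not rejected merely for moving supersonically past the observer. The inequality is strict, so degenerate modes with no gradient energy are excluded. Nothing is assumed about long waves.

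The operator $A_n-\nu=J_n(W-\nu J_n)$ is self-adjoint with respect to the positive form (\ref{stab}), so all speeds are real. Let $v$ be their largest modulus over all directions at the given point. The source is \emph{causal} if $v\leq1$ everywhere.

\section{The bound on the wave speed}

In this section the metric (\ref{GG}) is assumed to have a stable source for $r\in I$.

\subsection{The radial waves}

Consider $Y=J_3V\in\Lambda_3$. From Eqs. (\ref{T}), (\ref{TJ}), (\ref{boost}) and $J_3^3=J_3$,
\[
W[Y]=V\cdot J_3^2U=\rho+T_{33}=0,\qquad Y\cdot J_3Y=V\cdot J_3V=2T^{03}=0.
\]
Condition (\ref{stab}) forces $J_3V=0$, and then Eq. (\ref{boost}) gives $J_3U=0$. In components,
\begin{equation}
\dot\Phi=\pi=s_3=\sigma_3=0,\qquad {\bf E},\ {\bf B},\ {\bf D},\ {\bf H}\parallel e_3.
\label{aligned}
\end{equation}
Such fields are invariant under boosts in the radial plane. Consequently $U$, $V$, $W$ and $v$ are the same for all radial observers.

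Call the vectors of $\ker J_3$ \emph{even} and those of $\Lambda_3$ \emph{odd}. Then $U$ and $V$ are even. By Eq. (\ref{J}), $J_n$ interchanges even and odd vectors when ${\bf n}$ is angular. We need three properties of $W$.

(i) \emph{$W$ does not mix even and odd vectors.} Differentiating the identity (\ref{boost}) at a state with $J_3V=0$, we get $WJ_3W=J_3$. Its blocks include $W_{oo}J_3W_{oo}=J_3$ and $W_{eo}J_3W_{oo}=0$. Since $J_3$ is invertible on odd vectors, so is $W_{oo}$, and therefore $W_{eo}=0$.

(ii) \emph{$W$ is positive definite on odd vectors.} On them $A_3^2=1$, so $W-\nu J_3=J_3(A_3-\nu)$ is invertible for all $|\nu|<1$. It is positive definite for one such $\nu$, hence by continuity for $\nu=0$.

(iii) \emph{$W$ is positive definite on $\Lambda_n$ for angular ${\bf n}$.} Reversing the sign of the odd part of $Y$ maps $\Lambda_n$ to itself, preserves $W[Y]$, and reverses the sign of $Y\cdot J_nY$. Adding the inequalities (\ref{stab}) for the two vectors gives $W[Y]>0$.

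\subsection{The radial dependence of the fields}

Choose the gauge in which the gauge potentials vanish on $\partial_r$. By Eq. (\ref{aligned}), $\partial_r\Phi=0$ and $F(\partial_r,\partial_\vartheta)=F(\partial_r,\zeta)=0$. The vectors $\partial_\vartheta$ and $\zeta$ commute with $\partial_r$, so the components of the potentials along them do not depend on $r$. The same then holds for ${\cal D}_\vartheta\Phi$ and ${\cal D}_\zeta\Phi$. By Eq. (\ref{frame}), $\sqrt\Sigma\,{\bf s}$ is independent of $r$.

Next evaluate the Bianchi identity on $(\partial_r,\partial_\vartheta,\zeta)$. The only nonzero commutator of these vectors is $[\partial_\vartheta,\zeta]=a\sin2\vartheta\,\partial_u$, so
\[
\partial_rF(\partial_\vartheta,\zeta)=a\sin2\vartheta\,F(\partial_u,\partial_r).
\]
The right side vanishes on a radial line, and there $r^2B_3$ is constant. The same computation applies to the gauge field equation, with $F$ replaced by the two-form built from ${\bf H}$ and ${\bf D}$. The current enters only through its components in the radial plane. These are linear in $\pi$ and $\sigma_3$ and vanish. Thus $r^2D_3$ is constant too.

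On each radial line we have found
\begin{equation}
\Phi=\mathrm{const},\qquad {\bf s}=\frac{{\bf s}_0}{r},\qquad D_3=\frac{q_e}{r^2},\qquad B_3=\frac{q_m}{r^2}.
\label{scaling}
\end{equation}
The constants carry species indices and may differ from line to line.

Let $N=J_1^2+J_2^2$. By Eq. (\ref{JJ}), on even vectors $N$ multiplies ${\bf s}$ by 1 and $D_3,B_3$ by 2, while $\Omega^2$ multiplies them by $-1$ and 0. Hence $rU'=-NU$ and $(N^2-2N)U=\Omega^2U$. By Eq. (\ref{TJ}), $2p=V\cdot NU-2{\cal H}$. We differentiate this along the line, where $\Phi$ is constant, and use Eq. (\ref{rot}):
\[
-2rp'=W[NU]+V\cdot(N^2-2N)U,
\]
that is,
\begin{equation}
-2rp'=W[NU]-W[\Omega U].
\label{dp}
\end{equation}

\subsection{The angular waves}

The vectors $NU$ and $\Omega U$ are in general not wave amplitudes, so stability does not control the two terms of Eq. (\ref{dp}) separately. It does control their difference.

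For any angular unit vectors ${\bf n}$, ${\bf t}$ put $Z_{nt}=J_nJ_tU\in\Lambda_n$ and $Y=J_tV$. The vector $Y$ is odd, and Eqs. (\ref{TJ}) and (\ref{boost}) give
\begin{equation}
W[Y]=V\cdot J_t^2U=w,\qquad Z_{nt}=J_nWY.
\label{wY}
\end{equation}
By (ii), $w\geq0$. If $w=0$ at a point, then $J_tV=0$ and so $J_tU=0$ for every angular ${\bf t}$, which implies $U=0$. By Eq. (\ref{scaling}), $U$ and $w$ then vanish on the whole radial line. So either $\rho$ is constant on $I$, or $w>0$ throughout $I$. We continue with the second case.

Write $Z=Z_{nt}$. By (iii), $A_n$ is self-adjoint for the positive form $W$ on $\Lambda_n$, so $W[A_nZ]\leq v^2W[Z]$. The vectors $A_nZ$ and $Y$ are both odd, and by (ii) the Cauchy--Schwarz inequality applies to them:
\[
W[Z]=Z\cdot WJ_nWY=(A_nZ)\cdot WY\leq\sqrt{W[A_nZ]\,W[Y]}\leq v\sqrt{W[Z]\,w}.
\]
Therefore
\begin{equation}
0\leq W[Z_{nt}]\leq v^2w.
\label{CS}
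\end{equation}

Now take ${\bf n}=(\cos\psi,\sin\psi)$ and ${\bf t}=(-\sin\psi,\cos\psi)$, and define the longitudinal and shear averages
\begin{equation}
c_L^2=\frac1w\int_0^{2\pi}\frac{d\psi}{2\pi}\,W[Z_{nn}],\qquad c_T^2=\frac1w\int_0^{2\pi}\frac{d\psi}{2\pi}\,W[Z_{nt}].
\label{cLT}
\end{equation}
With $P=Z_{11}-Z_{22}$ and $Q=Z_{12}+Z_{21}$ one has
\[
2Z_{nn}=NU+P\cos2\psi+Q\sin2\psi,\qquad 2Z_{nt}=\Omega U+Q\cos2\psi-P\sin2\psi.
\]
The terms with $P$ and $Q$ contribute equally to the two averages. Hence
\[
4w(c_L^2-c_T^2)=W[NU]-W[\Omega U]=-2rp'=4w\chi .
\]
Since $V\cdot Z_{nn}=w\neq0$, we have $Z_{nn}\neq0$, and (iii) gives $c_L^2>0$. For ${\bf t}\perp{\bf n}$, Eq. (\ref{JJ}) gives $Z_{nt}=(0,{\bf n}({\bf t}\cdot{\bf s}),0,0)$, so $c_T^2=0$ exactly when ${\bf s}=0$. Together with Eqs. (\ref{scaling}) and (\ref{CS}), this proves our basic result.

\begin{theorem}
Let the metric (\ref{GG}) have a stable source for $r\in I$, and let $m'/r^2$ be nonconstant. Then on every radial line $\rho'<0$ and
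\begin{equation}
\chi=c_L^2-c_T^2,\qquad 0<c_L^2\leq v^2,\qquad 0\leq c_T^2\leq v^2.
\label{sum}
\end{equation}
In particular,
\begin{equation}
-v^2<\frac{dp}{d\rho}\leq v^2.
\label{bound}
\end{equation}
If $c_T$ or ${\bf s}$ vanishes at one point of the line, then both vanish on the whole line, and $\chi>0$ on all of $I$.
\end{theorem}

For a single isotropic solid, the equality in (\ref{sum}) is the familiar relation between the two sound speeds \cite{ENW,Alberte}. In general $c_L$ and $c_T$ are not the speeds of individual modes, since any number of modes may be mixed.

\section{The BH solutions with stable sources}

We now prove a converse for static metrics. Let $a=0$ and $\rho'<0$ on $I$. Regard $\rho$ as a function of $z=1/r^2$. Then Eq. (\ref{chi}) becomes
\begin{equation}
z\rho_z=w,\qquad z^2\rho_{zz}=\chi w.
\label{z}
\end{equation}

\subsection{The elastic source}

Let $\Phi$ take values in the unit two-sphere, and put $X^{AB}=g^{\mu\nu}\partial_\mu\Phi^A\partial_\nu\Phi^B$, where $A,B=1,2$ refer to an orthonormal frame of that sphere. For a smooth function $\kappa$ consider
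\begin{equation}
{\cal L}=-\rho(z)-\frac{\kappa(z)w(z)}{2}\left(\frac{\mathrm{tr}X}{z}-2\right),\qquad z=\sqrt{\det X}.
\label{solid}
\end{equation}
Lagrangians depending on $\mathrm{tr}X$ and $\det X$ are known from holographic solids \cite{Alberte}. As in \cite{Bahamonde}, we take the hedgehog $\Phi=(\vartheta,\phi)$, for which $X^{AB}=\delta^{AB}/r^2$ and $z=1/r^2$.

If $\lambda_1^2,\lambda_2^2$ are the eigenvalues of $X$, the bracket in Eq. (\ref{solid}) equals $(\lambda_1-\lambda_2)^2/(\lambda_1\lambda_2)$. On the hedgehog it vanishes together with its first variation. The first term gives $T_{\mu\nu}=-\rho g_{\mu\nu}+z\rho_z\,g^\perp_{\mu\nu}$, where $g^\perp$ is the metric of the angular plane, and this is Eq. (\ref{T}). The scalar equations follow from $\nabla^\mu T_{\mu\nu}=0$, because $d\Phi$ has rank two. So the metric (\ref{metric}) is an exact solution for every $\kappa$.

To find the waves, write $\partial_\mu\Phi^A=r^{-1}(\delta^A_\mu+\partial_\mu\xi^A)$ at a point. To second order,
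\[
r^2z=1+\partial_A\xi^A+\det(\partial_A\xi^B)-\tfrac12|\dot\xi|^2+\tfrac12|\partial_3\xi|^2,
\]
\[
\frac{\mathrm{tr}X}{z}-2=|\partial_1\xi|^2+|\partial_2\xi|^2-2\det(\partial_A\xi^B).
\]
The determinant vanishes on plane waves, that is, on every $\Lambda_n$. Omitting it and using Eq. (\ref{z}), we obtain
\begin{equation}
{\cal L}^{(2)}=\frac w2\left[|\dot\xi|^2-|\partial_3\xi|^2-\kappa\left(|\partial_1\xi|^2+|\partial_2\xi|^2\right)-\chi(\partial_A\xi^A)^2\right].
\end{equation}
With $k_\perp^2=k_1^2+k_2^2$, the two dispersion relations are
\begin{equation}
\omega^2=k_3^2+\kappa k_\perp^2,\qquad \omega^2=k_3^2+(\kappa+\chi)k_\perp^2.
\label{disp}
\end{equation}
Condition (\ref{stab}) holds with $\nu=0$ whenever $\kappa>0$ and $\kappa+\chi>0$. If $|\chi|<v_0^2$, we choose
\begin{equation}
\kappa=\frac{v_0^2-\chi}{2}.
\label{kappa}
\end{equation}
Then $\kappa$ and $\kappa+\chi$ both lie in $(0,v_0^2)$, and we arrive at the following statement.

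\begin{theorem}
Suppose that $\rho'<0$ and $|\chi|<v_0^2$ on $I$, where $v_0\geq1$ is a constant. Then Eqs. (\ref{solid}) and (\ref{kappa}) give a stable source of the metric (\ref{metric}) with $v\leq v_0$ on all of $I$.
\end{theorem}

The hedgehog Lagrangians of \cite{Bahamonde} depend on $\mathrm{tr}X=2z+(\lambda_1-\lambda_2)^2$ only, the auxiliary three-form merely fixing a constant factor. To second order they coincide with Eq. (\ref{solid}) for $\kappa=1$. For the profiles $\rho\propto(1+r^2/L^2)^{-n}$ used there,
\[
1+\chi=\frac{nr^2-L^2}{r^2+L^2}.
\]
By Eq. (\ref{disp}), those solutions have a gradient instability at $r<L/\sqrt n$. The choice (\ref{kappa}), with $v_0$ large enough, removes it without changing the metric.

\subsection{The metrics with a causal source}

The second source we need is the usual magnetic NED \cite{Bronnikov}. It has ${\cal L}=-\rho(z)$ with $z=\sqrt{2{\cal F}}$ and ${\cal F}=(B^2-E^2)/2$, and the solution is the monopole $B_3=1/r^2$. By Eq. (\ref{z}),
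\[
{\cal L}^{(2)}=\frac{w}{2z^2}\left(|\delta{\bf E}|^2-\delta B_1^2-\delta B_2^2-\chi\,\delta B_3^2\right),
\]
so $\omega^2=k_3^2+k_\perp^2$ or $\omega^2=k_3^2+\chi k_\perp^2$. This source is stable and causal if $0<\chi\leq1$. Theorem 2 with $v_0=1$ covers $|\chi|<1$, and a constant $\rho$ is produced by a cosmological term.

Conversely, take any stable causal source with nonconstant $\rho$. Theorem 1 gives $\rho'<0$ and $-1<\chi\leq1$. If $\chi=1$ at some radius, Eq. (\ref{sum}) forces $c_T=0$ there, and then $\chi>0$ on all of $I$. The list of cases is therefore complete.

\begin{theorem}
The metric (\ref{metric}) has a stable causal source for $r\in I$ if and only if one of the following conditions holds on the whole of $I$:

(a) $\rho$ is constant;

(b) $\rho'<0$ and $-1<\chi<1$;

(c) $\rho'<0$ and $0<\chi\leq1$.
\end{theorem}

\section{The nonsingular BHs}

\subsection{The regular center}

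Suppose that a stable source has $v\leq v_0$ for $0<r\leq r_0$, and that $\rho$ is not constant on a radial line. Equations (\ref{chi}) and (\ref{bound}) give $rw'/w<2(v_0^2-1)$. Integrating inward from $r_0$, we find $w\geq Cr^{2(v_0^2-1)}$ with $C>0$. Since $\rho'=-2w/r$,
\begin{equation}
\rho(r/2)-\rho(r)\geq C_1\,r^{2(v_0^2-1)},\qquad C_1>0.
\label{core}
\end{equation}
For $v_0=1$ the density gains a fixed amount each time $r$ is halved, so it is unbounded. The same is true of $R_{\mu\nu}R^{\mu\nu}=2(8\pi G)^2(\rho^2+p^2)$. For $v_0>1$, Eq. (\ref{core}) limits how fast $\rho$ can approach its central value. We obtain the following no-go theorem, which needs no series expansion of the metric.

\begin{theorem}
Let the static or rotating metric (\ref{GG}) have a stable source on $I=(0,r_1)$, with $m'/r^2$ nonconstant.

(a) If the source is causal near $r=0$, then $R_{\mu\nu}R^{\mu\nu}\to\infty$ as $r\to0$ along every radial line.

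(b) If $\rho=\rho_0+{\cal O}(r^j)$ on a radial line, with $j>0$, then $\limsup_{r\to0}v^2\geq1+j/2$.
\end{theorem}

The excluded case $m'/r^2=\mathrm{const}$ on $(0,\infty)$ contains no nonsingular BH: for $a=0$ it is the Schwarzschild--(anti-)de Sitter family. At a smooth static center one can take $j=2$, so the wave speeds must reach at least $\sqrt2$ in the limit $r\to0$.

\subsection{The weak-field limit}

We next consider the correspondence principle stressed in \cite{Kruglov}, and drop causality. Let a stable source exist on $I=(r_1,\infty)$, with $m$ nonconstant and $m(\infty)$ finite. We say that the source has a \emph{regular weak-field limit} if two conditions hold on some radial line. First, ${\cal D}\Phi$ and $F$ tend to zero as $r\to\infty$. Second, for the value of $\Phi$ on that line, ${\cal L}$ is smooth at ${\cal D}\Phi=F=0$, with positive definite scalar and Maxwell kinetic matrices.

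Lorentz invariance forbids linear terms and scalar--vector quadratic terms at zero field. Hence $W$ tends to a positive definite matrix as $r\to\infty$. Equations (\ref{boost}) and (\ref{wY}) give
\[
2w=\sum_{i=1,2}(J_iU)\cdot W^{-1}(J_iU).
\]
At large $r$, therefore, $w$ lies between two positive multiples of
\[
U\cdot NU=\frac{|{\bf s}_0|^2}{r^2}+\frac{2(|q_e|^2+|q_m|^2)}{r^4}.
\]
The density is monotonic and the mass is finite, so $\rho\to0$. If ${\bf s}_0\neq0$, then $\rho\geq C/r^2$ with $C>0$, and the mass diverges. Thus ${\bf s}_0=0$, and Theorem 1 gives $\chi>0$. By Eq. (\ref{chi}) this means that $r^2w$ decreases with $r$. We have shown the following.

\begin{theorem}
Let $m$ be nonconstant with $m(\infty)$ finite. Suppose that on $(r_1,\infty)$ the metric (\ref{GG}) has a stable source, causal or not, with a regular weak-field limit. Then on radial lines $\chi>0$ for all $r>r_1$, and $r^4\rho$ stays between two positive constants as $r\to\infty$. If $r_1=0$, then $\rho$ diverges at least as fast as $r^{-2}$ when $r\to0$.
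\end{theorem}

\subsection{The rotating BH}

The construction of Subsect. 4.1 does not extend to the metric (\ref{GG}) with $a\neq0$. Consider any stable source whose scalars are neutral. By Eq. (\ref{aligned}), $d\Phi$ vanishes on $\partial_r$ and on $(r^2+a^2)\partial_u+a\partial_\phi$. It then vanishes on their commutator $2r\partial_u$, and so on $\partial_\phi$. Hence $s_2=0$, which gives $Z_{12}=0$ and $\Omega U=-Z_{21}$. From Eq. (\ref{rot}),
\[
W[Z_{21}]=\boldsymbol{\sigma}\cdot{\bf s}=\sigma_1s_1=T_{11}-T_{22}=0.
\]
By (iii), $Z_{21}=0$, so $s_1=0$ as well. Theorem 1 now gives $\chi>0$, unless $m'/r^2$ is constant. As in Subsect. 5.2, the density then diverges as $r\to0$ in the equatorial plane. So a nonsingular rotating BH of the form (\ref{GG}) has no stable source made of gauge fields and neutral scalars, whatever the wave speeds.

\subsection{The Hayward BH and the BH of RNED}

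The Hayward mass function is $m=Mr^3/(r^3+b)$ with $b=2GMl^2$, and the Bardeen one is $m=Mr^3/(r^2+b)^{3/2}$. RNED has ${\cal L}=-{\cal F}/(1+2\beta{\cal F})$, and its magnetic BH has $\rho\propto1/(r^4+b)$ with $b=\beta q_m^2$ \cite{Kruglov}. Table 1 lists $\chi$, computed from Eq. (\ref{chi}).

\begin{table}[ht]
\caption{Sources of three static nonsingular BHs. The fourth column is the largest open interval on which a stable causal source exists. The last is the minimum of $\sup v$ over all stable sources on $0<r<\infty$.}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{l c c c c}
\hline
Metric & $\rho\propto$ & $\chi$ & Causal source & Least speed\\
\hline
Hayward & $(r^3+b)^{-2}$ & $\dfrac{4r^3-5b}{2(r^3+b)}$ & $b/2<r^3<7b/2$ & $\sqrt{5/2}$\\
Bardeen & $(r^2+b)^{-5/2}$ & $\dfrac{3r^2-4b}{2(r^2+b)}$ & $2b/5<r^2<6b$ & $\sqrt2$\\
RNED & $(r^4+b)^{-1}$ & $\dfrac{r^4-3b}{r^4+b}$ & $r^4>b$ & $\sqrt3$\\[1ex]
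\hline
\end{tabular}
\end{table}

In each case $\chi$ increases strictly with $r$. Its ranges are $(-5/2,2)$, $(-2,3/2)$ and $(-3,1)$. The fourth column follows from Theorem 3. Theorem 1 gives $\sup v^2\geq\sup|\chi|$. Since $|\chi|$ does not attain its supremum at any $r>0$, Theorem 2 applies with $v_0^2=\sup|\chi|$. The values in the last column are therefore attained.

For the Hayward BH the obstruction is not confined to the core. Every stable source is superluminal at $r^3>7GMl^2$, and $\liminf_{r\to\infty}v^2\geq2$. This agrees with the known failure of the dominant energy condition at large $r$ \cite{Maeda}. Moreover $\rho\sim r^{-6}$, so by Theorem 5 no stable source with a regular weak-field limit exists in any region $r>r_1$. The objection raised in \cite{Kruglov} against one NED Lagrangian thus applies to every stable source of the form (\ref{action}).

For RNED, direct differentiation gives
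\begin{equation}
{\cal L}_{\cal F}+2{\cal F}{\cal L}_{{\cal F}{\cal F}}=\frac{6\beta{\cal F}-1}{(1+2\beta{\cal F})^3}=\chi\,{\cal L}_{\cal F}.
\end{equation}
This corrects Eq. (25) of \cite{Kruglov}, on which the claim of a healthy source was based. RNED itself is stable and causal for $r^4>3b$ and fails in the core, as \cite{DT1,RT} require. By Theorem 5, no other source with a regular weak-field limit keeps this metric stable any farther in. Without that limit, a stable causal source exists down to $r^4=b$ and no farther.

\section{Conclusion}

For a BH with one metric function, every stable source built from minimally coupled scalar and gauge fields obeys $-v^2<dp/d\rho\leq v^2$. Together with an elastic source and a magnetic one, this inequality determines exactly which static metrics of this form have a stable causal source. No nonsingular BH is among them, and the G\"urses--G\"ursey rotating versions are excluded as well. The failure of NED found in \cite{DT1,CL,RT} therefore cannot be repaired causally by adding such fields while keeping the form of the metric.

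The gradient instability alone can be removed in the static case. The Hayward, Bardeen and RNED metrics have sources free of ghosts and gradient instabilities at every $r>0$. The price is a maximal wave speed of at least $\sqrt{5/2}$, $\sqrt2$ and $\sqrt3$, respectively, and the loss of the weak-field limit. These sources show that the bound is sharp, but we do not propose them as physical models. Their Lagrangians depend on the BH parameters, the hedgehog is undefined at $r=0$, and we have not examined long-wavelength modes or the inner horizon.

Our theorems do not cover metrics with two independent functions, nonminimal or higher-derivative couplings, or degenerate media for which the strict inequality (\ref{stab}) fails. A causal nonsingular spherical BH supported by classical scalar and gauge fields must use at least one of these possibilities.

\end{document}
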